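# The Sphaleron Rate beyond the Overdamped Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice determinations of the Standard Model sphaleron rate below the electroweak cross-over use a Langevin equation that holds only at small Higgs expectation value, and they lack a continuum limit. We treat both problems analytically. In the kinetic theory that retains inertia, Landau damping and collisions, we prove that the sphaleron has exactly one growing mode, and we bound its growth rate from both sides for every Debye mass and collision rate. At fixed $v/T$ and weak coupling, the Langevin rate is too small by a factor of order $g\ln(1/g)$. At the physical coupling, the transition at freeze-out is not overdamped, and its rate is nearly independent of the colour conductivity. We also compute the leading cut-off error, which is enhanced by $E_{\rm sph}/T$. Evaluated with closed-form trial profiles, the two corrections lower the best available rate at freeze-out by a factor $e^{1.1\pm0.4}\approx3$ and raise the freeze-out temperature by $1.3\pm0.5$ GeV.

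## 1 Introduction

The electroweak anomaly ties the baryon and lepton numbers to the Chern-Simons number of the SU(2) gauge field, $\Delta B/3=\Delta L_i=\Delta N_{\rm CS}$. In a hot plasma $N_{\rm CS}$ performs a random walk, so baryon number violation [1] is governed by the diffusion constant

$$\Gamma=\lim_{V,t\to\infty}\frac{\langle[N_{\rm CS}(t)-N_{\rm CS}(0)]^2\rangle}{Vt}.\tag{1.1}$$

Below the cross-over at $T\approx160$ GeV the Higgs field has an expectation value $v(T)$. Each step of the walk must then pass near the sphaleron [2], a saddle point of energy $E_{\rm sph}\propto v$. The rate is the product of a static factor, proportional to $e^{-E_{\rm sph}/T}$, and a dynamical factor that measures how fast the fields leave the saddle.

### 1.1 Calculations of the sphaleron rate

D'Onofrio, Rummukainen and Tranberg [3] followed $\Gamma$ through the cross-over for $m_H=115$ and $160$ GeV, using Moore's multicanonical method [4]. They could not take the continuum limit deep in the broken phase, and suggested that it lies a factor 2–3 below their result. They later treated the physical Higgs mass [5]. The best present determination is by Annala and Rummukainen [6]. In the form given in [7], it reads

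$$\ln\frac{\Gamma_{\rm lat}}{T^4}=0.858\,\frac{T}{\rm GeV}-153.1,\qquad T_*=133.5\pm0.97\ {\rm GeV},\tag{1.2}$$

where $T_*$ is the freeze-out temperature. It was obtained at the single lattice spacing $g_3^2a=1/2$. First-order transitions are treated in [8].

Refs. [3,5,6,8] all evolve the gauge field with Bödeker's Langevin equation [9], using the next-to-leading-log colour conductivity $\sigma$ [10]. QCD corrections to $\sigma$ are computed in [11]. This equation requires momenta and frequencies well below the collision rate $\gamma\lesssim0.3T$ of the hard particles. At freeze-out, however, $m_W\approx0.4T$, and the equation itself predicts a growth rate near $0.6T$. That it is used outside its range of validity is pointed out in [7].

Perturbative calculations [12–14] take the dynamical factor from the undamped negative mode or from dimensional estimates. Plasma damping of that mode was estimated in [12,15], and measured at finite cut-off for light Higgs masses in [4]. The relation between a rate and the growth of an unstable mode is due to Langer [16], and for friction with memory to Grote and Hynes [17]. Hirvonen [18] derived it for nucleation in the presence of collisionless hard particles. Cut-off effects on the classical sphaleron energy were measured by García Pérez and van Baal [19] at unphysical Higgs masses.

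### 1.2 The sphaleron rate and Leptogenesis

Baryon number relaxes according to [5,7,13]

$$\dot B=-\gamma_B\,(B-B_{\rm eq}),\qquad \gamma_B=\frac{\Gamma}{0.1015\,T^3},\tag{1.3}$$

and $T_*$ is defined by $\gamma_B=H$, the Hubble rate. A lepton asymmetry generated near or below $T_*$ yields a baryon asymmetry proportional to $\Gamma$. Leptogenesis therefore needs the rate where the two approximations behind (1.2) are weakest.

In this paper we write

$$\Gamma=R\,e^{-\delta}\,\Gamma_{\rm lat},\tag{1.4}$$

where $R$ replaces Langevin dynamics by kinetic theory and $\delta$ is the leading cut-off error.

Section 2 defines the model and derives $\delta$. Section 3 proves two-sided bounds on the growth rate that determines $R$. These bounds are exact for the linearized theory, while (1.4) holds at leading order in the expansion about the sphaleron. In Section 4 we evaluate the constants with trial functions, so the numbers there are estimates rather than strict bounds. Section 5 treats the freeze-out, and Section 6 concludes.

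## 2 SU(2)-Higgs model in the plasma

### 2.1 Dimensional reduction

Static quantities follow from the three-dimensional theory [20], whose weight is $e^{-H_s/T}$ with

$$H_s=\int d^3x\left[\tfrac14F^a_{ij}F^a_{ij}+|D_i\phi|^2+\lambda\left(\phi^\dagger\phi-\tfrac12v^2\right)^2\right].$$

The parameters are thermal, $g_3^2=g^2T$ and $m_W=gv/2$. In the Standard Model $\varrho^2\equiv m_H^2/m_W^2\approx2.4$. We omit the hypercharge field, which had no visible effect on the rate in [6].

In units $m_W=1$, the spherical ansatz [21,22] is

$$gA_i^a=\frac{k-1}{r}\,\epsilon_{iam}\hat x_m+\frac ur\,(\delta_{ia}-\hat x_i\hat x_a)+p\,\hat x_i\hat x_a,\qquad \phi=\frac{v}{\sqrt2}\,(w+ih\,\boldsymbol\sigma\cdot\hat{\mathbf x})\binom01.\tag{2.1}$$

The sphaleron has $u=p=w=0$, with $k$ running from $1$ to $-1$ and $h$ from $0$ to $1$. Its energy is $E_{\rm sph}/T=(4\pi m_W/g_3^2)\,\mathcal E$, where

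$$\mathcal E=\int_0^\infty dr\left[k'^2+\frac{(k^2-1)^2}{2r^2}+2r^2h'^2+(k+1)^2h^2+\frac{\varrho^2}{2}r^2(h^2-1)^2\right].\tag{2.2}$$

One property of this background will be used twice. Along a straight line with direction $\mathbf n$, the field $\mathbf n\cdot\mathbf A^a$ points in the fixed isospin direction $\mathbf x\times\mathbf n$. Parallel transport along the line is therefore Abelian.

### 2.2 Lattice-continuum relation for the barrier

For smooth fields, the plaquette and hopping terms of the lattice action give $H_s+a^2H_2+O(a^4)$, with

$$H_2=-\int d^3x\left[\frac1{24}\sum_{i,j}(D_iF^a_{ij})^2+\frac1{12}\sum_i|D_i^2\phi|^2\right].\tag{2.3}$$

Since the sphaleron is stationary, its energy shifts by $a^2H_2$ evaluated on the continuum solution. By spherical symmetry, the sum over lattice axes equals three times an average over directions.

**Gauge term.** The average and the Bianchi identity give

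$$\sum_{i,j}(D_iF_{ij})^2\to\tfrac15\left[(\mathbf D\times\mathbf B)^2+3(D_iB_j)^2\right].$$

In the normalization of (2.2), $\frac12(\mathbf D\times\mathbf B)^2$ becomes $Y^2$, with $Y=k''-k(k^2-1)/r^2$. After an integration by parts, $\frac12(D_iB_j)^2$ becomes $Y^2+3k'^2(1-k^2)/r^2$. The last term comes from the commutator of two derivatives.

**Higgs term.** Let $\chi$ be the angle between $\mathbf n$ and $\mathbf x$, and let $q=(1+k)/2$. Along the line, the transported Higgs field has modulus $h$ and a phase that turns at the rate $q\sin\chi/r$. Its second derivative has squared modulus

$$(R_1\cos^2\chi+R_2\sin^2\chi)^2+R_3^2\cos^2\chi\sin^2\chi,$$

where

$$R_1=h'',\qquad R_2=\frac{h'}r-\frac{q^2h}{r^2},\qquad R_3=\frac{2qh'+q'h}{r}-\frac{2qh}{r^2}.$$

Averaging over $\chi$ and adding the two terms gives $\mathcal E_{\rm lat}=\mathcal E-c\,(am_W)^2+O(a^4)$, with

$$c=\int_0^\infty dr\left[\frac{Y^2}{15}+\frac{3k'^2(1-k^2)}{20r^2}+\frac{r^2}{30}\left(3R_1^2+4R_1R_2+8R_2^2+2R_3^2\right)\right].\tag{2.4}$$

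Because $-H_2$ is a sum of squares, $c>0$. The lattice thus overestimates $\ln\Gamma$ by

$$\delta=4\pi c\left(\frac{m_W}{g_3^2}\right)^3(g_3^2a)^2.\tag{2.5}$$

This term is not removed by the $O(a)$ improvement used in [6], which only adjusts couplings. The cut-off errors that remain besides (2.5) carry extra powers of $g_3^2/m_W$ or of $(am_W)^2$.

### 2.3 Real-time evolution

Let $W^a(\mathbf x,\mathbf n)$ describe the isospin carried by hard particles moving in the direction $\mathbf n$. Let $\varphi$ denote the four canonically normalized real components of $\phi$. In temporal gauge the kinetic equations are [9]

$$\ddot{\mathbf A}=-\frac{\delta H_s}{\delta\mathbf A}+m_D^2\int\frac{d\Omega_n}{4\pi}\,\mathbf n\,W,\qquad \ddot\varphi=-\frac{\delta H_s}{\delta\varphi},\qquad(\partial_t+\mathbf n\cdot\mathbf D+C)W=-\mathbf n\cdot\dot{\mathbf A}+\zeta.\tag{2.6}$$

Here $m_D^2=\frac{11}6g^2T^2$, and $\zeta$ is the thermal noise belonging to the collision operator

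$$(CW)(\mathbf n)=\gamma\left[W(\mathbf n)-\frac4\pi\int\frac{d\Omega_{n'}}{4\pi}\frac{(\mathbf n\cdot\mathbf n')^2}{\sqrt{1-(\mathbf n\cdot\mathbf n')^2}}\,W(\mathbf n')\right].$$

The kernel is even, integrates to one, and is a power series in $\mathbf n\cdot\mathbf n'$ with non-negative coefficients. As an operator it therefore lies between $0$ and $1$ and annihilates odd functions. Hence

$$C=\gamma\ \text{ on functions odd in }\mathbf n,\qquad0\le C\le\gamma\ \text{ on even functions}.\tag{2.7}$$

For $m_W\sim gT$ the collisionless equations give the complete leading-order dynamics. The rate $\gamma$, of order $g^2T$ up to a logarithm, is then a correction. We keep it as a free parameter.

If time derivatives and $\mathbf n\cdot\mathbf D$ are neglected against $\gamma$, and inertia against friction, (2.6) reduces to the equation used on the lattice:

$$\sigma\dot{\mathbf A}=-\frac{\delta H_s}{\delta\mathbf A}+\text{noise},\qquad\sigma=\frac{\omega_p^2}{\gamma},\qquad\omega_p^2=\frac{m_D^2}3.\tag{2.8}$$

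There the Higgs field is taken to be infinitely fast. We make none of these approximations.

The two dynamics share their statics. The stationary weight of (2.6) is Gaussian in $\dot{\mathbf A}$, $\dot\varphi$ and $W$. Imposing Gauss's law with a multiplier $A_0$ and integrating over these fields gives the dimensionally reduced theory with Debye mass $m_D$ [23]. Integrating out $A_0$ gives the theory of Section 2.1, to the accuracy of dimensional reduction.

## 3 Bounding the sphaleron rate

### 3.1 Sphaleron rate in the broken phase: factorization

We use Langer's formula [16] in the following form. Consider a Hamiltonian flow with friction and the associated thermal noise. At leading order in the expansion about a saddle with one negative mode, the equilibrium flux across the saddle is $\kappa\mathcal Z/2\pi$. Here $\kappa$ is the growth rate of the unstable mode of the linearized, noiseless equations. The factor $\mathcal Z$ is the modulus of the ratio of the Gaussian partition functions at the saddle and in the vacuum, and depends only on the statics.

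The formula neglects trajectories that return after leaving the neighbourhood of the saddle [24]. No such prompt multiple crossings were seen in the broken phase in [4].

Let $\psi=(\delta\mathbf A,\delta\varphi)$, and let $Q$ be the Hessian of $H_s$ at the sphaleron. As in all semiclassical calculations, we take as input the numerical finding [21,22] that the negative spectrum of $Q$ consists of one simple eigenvalue, $-\omega^2$. We denote its normalized eigenvector by $e=(e_A,e_\varphi)$.

For (2.8), the linearized equations are $\sigma\kappa\,\delta\mathbf A=-(Q\psi)_A$ and $(Q\psi)_\varphi=0$. Their growth rate is

$$\kappa_L=\frac{\Omega^2}\sigma,\qquad\Omega^2=\sup_\psi\frac{-\langle\psi,Q\psi\rangle}{\|\delta\mathbf A\|^2}.\tag{3.1}$$

The static factor cancels between the two dynamics, so

$$R=\kappa/\kappa_L,\tag{3.2}$$

where $\kappa$ from now on refers to (2.6). Corrections to (3.2) are of relative order $g_3^2/(4\pi m_W)$.

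### 3.2 Sphaleron rate in the broken phase: the growth rate

Let $L=\mathbf n\cdot\mathbf D$ in the sphaleron background. It is anti-Hermitian for the measure $d^3x\,d\Omega_n/4\pi$. Define $J\,\delta\mathbf A=\mathbf n\cdot\delta\mathbf A$, so that $J^\dagger J=1/3$. The bounds involve three constants of the undamped mode:

$$f=\|e_A\|^2,\qquad\mu_2=\frac{\|LJe_A\|^2}{\|Je_A\|^2},\qquad\mu_4=\frac{\|L^2Je_A\|^2}{\|Je_A\|^2}.\tag{3.3}$$

**Theorem.** *Let $m_D>0$ and $\gamma\ge0$. Linearize the noiseless equations (2.6) about the sphaleron. Up to normalization, they have exactly one square-integrable solution proportional to $e^{\kappa t}$ with ${\rm Re}\,\kappa>0$. Its growth rate is real, satisfies $\kappa\le\omega$, and obeys*

$$\kappa^2+f\,\Pi_+(\kappa)\ge\omega^2,\qquad\frac{1-f}{\kappa^2}+\frac f{\kappa^2+\Pi_-(\kappa)}\ge\frac1{\omega^2},\tag{3.4}$$

*where*

$$\Pi_+=\frac{\omega_p^2\,\kappa}{\kappa+\gamma}\left[1-\frac{\mu_2}{(\kappa+\gamma)^2+\mu_4/\mu_2}\right],\qquad\Pi_-=\frac{\omega_p^2\,\kappa^2}{\kappa^2+\gamma\kappa+\mu_2}.\tag{3.5}$$

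Both $\Pi_\pm$ increase with $\kappa$. The first inequality in (3.4) is therefore a lower bound on $\kappa$, and the second an upper bound. The proof combines three standard tools: an energy argument of Kelvin–Tait–Chetaev type, a rank-one resolvent formula, and moment inequalities.

*Proof.* **1. Uniqueness and reality.** For a real solution of the linearized equations, set

$$U=\langle\psi,Q\psi\rangle+\|\dot\psi\|^2+m_D^2\|W\|^2.$$

Then $\dot U=-2m_D^2\langle W,CW\rangle\le0$.

A non-real $\kappa$, or two independent growing modes, would give a two-dimensional space of real solutions that vanish as $t\to-\infty$. On this space $U(0)\le0$. It contains a non-zero solution with $\langle e,\psi(0)\rangle=0$, for which all three terms of $U(0)$ are non-negative.

All three must then vanish, so $\dot\psi=0$, $W=0$ and $Q\psi=0$ at $t=0$. These data are annihilated by the generator of the evolution. This is impossible, since on the space in question the generator has only eigenvalues with positive real part.

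**2. Eliminating the particles.** For $\kappa>0$, the last equation of (2.6) gives

$$W=-\kappa\,(\kappa+L+C)^{-1}J\,\delta\mathbf A.$$

The source is odd in $\mathbf n$, $L$ reverses this parity, and $C$ preserves it. Solving for the even part of $W$ and substituting, we obtain

$$(Q+M)\psi=0,\qquad M=\kappa^2+\Pi,\qquad\Pi=m_D^2\,J^\dagger S^{-1}J,$$

$$S=1+\frac\gamma\kappa+L^\dagger(\kappa^2+\kappa C)^{-1}L.$$

The operator $\Pi$ acts on $\delta\mathbf A$ only. It is self-adjoint, norm-continuous in $\kappa$, and satisfies $0\le\Pi\le\omega_p^2$. By (2.7),

$$\frac{\kappa+\gamma}\kappa\left[1+\frac{L^\dagger L}{(\kappa+\gamma)^2}\right]\le S\le1+\frac\gamma\kappa+\frac{L^\dagger L}{\kappa^2}.\tag{3.6}$$

Any violation of Gauss's law is constant in time, so a growing mode satisfies the law automatically.

**3. A scalar equation.** Write $Q=Q_+-\omega^2\,ee^\dagger$, where $Q_+\ge0$ and $Q_+e=0$. Since $Q_++M\ge\kappa^2$, a mode exists exactly when

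$$G(\kappa)\equiv\omega^2\langle e,(Q_++M)^{-1}e\rangle=1.\tag{3.7}$$

The function $G$ is continuous. The Cauchy–Schwarz inequality and $Q_+\ge0$ give, respectively, the two sides of

$$\frac{\omega^2}{\kappa^2+\langle e,\Pi e\rangle}\le G(\kappa)\le\omega^2\langle e,M^{-1}e\rangle.\tag{3.8}$$

In particular $G\le\omega^2/\kappa^2$, so every root obeys $\kappa\le\omega$.

**4. Existence and the lower bound.** Let $\nu$ be the normalized spectral measure of $iL$ in the state $Je_A$. Its second and fourth moments are $\mu_2$ and $\mu_4$. With $\Lambda=\kappa+\gamma$, the left inequality of (3.6) gives

$$\langle e,\Pi e\rangle\le f\,\omega_p^2\,\frac\kappa\Lambda\int d\nu(l)\,\frac{\Lambda^2}{\Lambda^2+l^2}.\tag{3.9}$$

For $\gamma>0$ this vanishes as $\kappa\to0$. For $\gamma=0$ it tends to $f\omega_p^2\,\nu(\{0\})$. That also vanishes, because $LW=0$ makes $|W|$ constant along straight lines, and such a $W$ is square integrable only if it is zero. Hence $G\to\infty$ as $\kappa\to0$, and (3.7) has a root.

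Next, Cauchy–Schwarz gives

$$\int d\nu\,\frac{l^2}{\Lambda^2+l^2}\ge\frac{\mu_2^2}{\Lambda^2\mu_2+\mu_4}.$$

With (3.9) this yields $\langle e,\Pi e\rangle\le f\,\Pi_+$. The left side of (3.8), taken at the root, now gives the first inequality of (3.4).

**5. The upper bound.** For any $\delta\mathbf A$,

$$\langle J\delta\mathbf A,S^{-1}J\delta\mathbf A\rangle\,\langle Je_A,SJe_A\rangle\ge\langle J\delta\mathbf A,Je_A\rangle^2=\tfrac19\langle\delta\mathbf A,e_A\rangle^2.$$

The right inequality of (3.6) gives

$$\langle Je_A,SJe_A\rangle\le\frac f3\left(1+\frac\gamma\kappa+\frac{\mu_2}{\kappa^2}\right).$$

Therefore $\Pi\ge\Pi_-P$ as operators, where $P$ is the orthogonal projector onto $(e_A,0)$. It follows that

$$\langle e,M^{-1}e\rangle\le\langle e,(\kappa^2+\Pi_-P)^{-1}e\rangle=\frac{1-f}{\kappa^2}+\frac f{\kappa^2+\Pi_-}.$$

The right side of (3.8) gives the second inequality of (3.4). ∎

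The proof uses neither spherical symmetry nor the form of the scalar potential. It applies equally after a first-order transition and in extended Higgs sectors, whenever the saddle has one negative mode.

### 3.3 The weak-coupling limit

Let $g\to0$ at fixed $v/T$ and $\varrho$. Then $m_D/m_W$ is fixed and $\gamma/m_W\to0$. The resolvent identity gives

$$\|\Pi-\Pi|_{\gamma=0}\|\le\omega_p^2\,\gamma/\kappa,$$

so $G$ converges to its collisionless value at each fixed $\kappa/m_W$. By step 4, that value exceeds one at some $\kappa=\epsilon m_W$, with $\epsilon>0$ independent of $g$. For small $g$ we thus have $\epsilon m_W<\kappa\le\omega$.

On the other hand, $\sigma\sim T/\ln(1/g)$. Consequently

$$\kappa\sim gT,\qquad\kappa_L\sim g^2T\ln(1/g),\qquad R\sim\frac1{g\ln(1/g)}.\tag{3.10}$$

In this limit the Langevin rate has the wrong power of the coupling. No higher-order logarithmic correction to $\sigma$ can repair it.

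## 4 Results

### 4.1 The sphaleron and its unstable mode

Set $z=r/b$ and $\xi=1/(1+z^2)$, and take the profiles

$$k=2\xi^2-1,\qquad h^2=1-\xi^3.\tag{4.1}$$

Apart from the elementary integral of $r^2h'^2$, everything below reduces to

$$\int_0^\infty dz\,z^{2m}\xi^n=\tfrac12B\!\left(m+\tfrac12,\,n-m-\tfrac12\right).$$

**Energy.** Equation (2.2) becomes

$$\mathcal E=\pi\left(1.2129/b+0.25188\,b+0.006836\,\varrho^2b^3\right).$$

At the physical mass ratio the minimum lies at $b^2=3.0$, which we use from now on. There $\mathcal E=3.84$. At zero temperature this corresponds to 9.10 TeV, against 9.08 TeV for the numerical solution [22].

**Fluctuations.** The unstable mode lies in the sector $(p,u,w)$ of (2.1). We put $w=h\theta/2$, expand the energy to second order, and use the field equation

$$(r^2h')'=\tfrac12(k+1)^2h+\tfrac12\varrho^2r^2h(h^2-1).$$

Up to a common factor, $\langle\psi,Q\psi\rangle$, $\|\delta\mathbf A\|^2$ and $\|\delta\varphi\|^2$ become

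$$\mathcal Q=\int dr\left[(u'-kp)^2+2k'pu+\frac{k^2-1}{r^2}u^2+\frac{r^2h^2}2(\theta'+p)^2+h^2(u^2-2u\theta-k\theta^2)\right],$$

$$N_A=\int dr\left(\tfrac12r^2p^2+u^2\right),\qquad N_\varphi=\int dr\,\tfrac12r^2h^2\theta^2.$$

We use the three trial modes of Table 1, each with one free parameter $\beta$.

| | $b^2p$ | $bu$ | $r\theta$ | $(b/\pi)\,\mathcal Q$ | $(b/\pi)N_A$ |
|---|---|---|---|---|---|
| I | $8\xi^4$ | $8z\xi^4$ | $\beta\xi^2$ | $-5.5415/b^2+0.3283-0.7501\beta+0.11233\beta^2$ | 0.7734 |
| II | $4\xi^3(1+\xi)$ | $8z\xi^3$ | $\beta\xi$ | $-8.2086/b^2+0.6172-1.1459\beta+0.14648\beta^2$ | 1.2129 |
| III | $4\xi^3(1+\xi)$ | $8z\xi^4$ | $\beta\xi$ | $-5.9285/b^2+0.3800-0.9623\beta+0.14648\beta^2$ | 0.8535 |

*Table 1: Trial modes in the background (4.1). Mode II has $\delta\mathbf A\propto\mathbf B$.*

Mode I approximates $e$. It has $(b/\pi)N_\varphi=0.021729\,b^2\beta^2$. At the optimum, $\beta\approx4/3$,

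$$\frac{-\mathcal Q}{N_A+N_\varphi}=2.61,\qquad f=\frac{N_A}{N_A+N_\varphi}=0.87.$$

The numerical eigenvalue is $\omega^2=2.7$ [22], about 3% higher.

For the Langevin problem (3.1) we maximize $-\mathcal Q/N_A$. Mode II gives $3.59$ and mode III gives $3.72$. Rescaling the latter by $2.7/2.61$, and taking the size of that step as the uncertainty, we adopt $\Omega^2=3.85\pm0.15$.

**Moments.** In mode I, $\delta A^a_i\propto\delta_{ia}\xi^4$. Let $s$ and $z_\perp$ be the coordinate along a line and its impact parameter, in units of $b$. By the Abelian property of Section 2.1, $bL$ acts on $F=\xi^4$ as $\partial_s+2iz_\perp\xi(1+\xi)$. Thus

$$bLF=\xi^5\left[-8s+2iz_\perp(1+\xi)\right],$$

$$b^2L^2F=-8\xi^5+4\xi^6\left[20s^2-z_\perp^2(1+\xi)^2-i\,sz_\perp(9+10\xi)\right].$$

Integrating the squared moduli over space gives $\mu_2=4.00/b^2$ and $\mu_4=52.0/b^4$.

**Cut-off coefficient.** The two gauge terms of (2.4) give $(0.0672+0.4608)\,\pi/b^3$. For the Higgs term we use $h\approx z\xi^{1/2}(1+\xi/2+\xi^2/4)$, which agrees with (4.1) to about 1%. Then

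$$(R_1,R_2,R_3)=\frac{z\,\xi^{7/2}}{4b^2}\left(-10-35\xi,\ \ 2+7\xi+3\xi^2+\xi^3,\ \ -24-20\xi-14\xi^2\right),$$

and

$$c=0.528\,\pi/b^3+0.0464\,\pi/b.\tag{4.2}$$

This can be tested at $m_H=m_W$, where $b^2=3.70$. We find $\mathcal E=3.66$ and $c=0.31$. The lattice solutions of [19] give $3.64$ and $0.3$.

In summary, at the physical mass ratio and in units of $m_W$,

$$\omega^2=2.7,\quad\Omega^2=3.85,\quad f=0.87,\quad\mu_2=1.33,\quad\mu_4/\mu_2=4.33,\quad c=0.403.\tag{4.3}$$

### 4.2 The sphaleron rate $\Gamma(T)$

We take $g_3^2=0.40\,T$, $\omega_p^2=0.26\,T^2$, and the value $\sigma=0.924\,T$ used in [6]. For the condensate we use the fit to lattice data $v=0.23\,T\sqrt{162-T/{\rm GeV}}$ [25].

We vary $\gamma$ between $0.06T$ and $0.33T$. The lower value is the leading logarithm $(g^2T/2\pi)\ln(m_D/m_W)$ at freeze-out. The upper value is the next-to-leading-log result for the symmetric phase [11].

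With the constants (4.3), both $\Pi_\pm$ decrease with $\gamma$, so both bounds on $\kappa$ increase with $\gamma$. It is therefore enough to solve (3.4) at the two ends of the interval. The results are in Table 2.

| $T$/GeV | $m_W/T$ | $\kappa_L/m_W$ | $\kappa/m_W$ at $\gamma=0.06T$ | $\kappa/m_W$ at $\gamma=0.33T$ | $R$ |
|---|---|---|---|---|---|
| 149 | 0.262 | 1.09 | 0.86–1.18 | 1.15–1.28 | 0.78–1.17 |
| 138 | 0.356 | 1.48 | 1.21–1.35 | 1.34–1.41 | 0.82–0.95 |
| 135 | 0.378 | 1.57 | 1.26–1.37 | 1.37–1.43 | 0.80–0.91 |

*Table 2: Growth rates from (3.1) and (3.4). The undamped value is $\omega=1.64\,m_W$.*

At 135 GeV the collisionless theory gives $1.22\le\kappa/m_W\le1.36$. Hence, for every collision rate $\gamma\ge0$,

$$0.74\le\kappa/\omega\le1.\tag{4.4}$$

Changing $f$ by 0.03, or $\mu_2$ by 15% at fixed $\mu_4/\mu_2$, moves the bounds at this temperature by less than 2%.

The transition at freeze-out is thus not overdamped. Increasing $\gamma$ from $0.06T$ to $0.33T$ raises the rate by at most 13%, whereas (2.8) would give a factor 5.5. In particular, a correction to the conductivity cannot be transferred to the freeze-out region by rescaling $\Gamma\propto1/\sigma$.

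That $R$ is close to one is a numerical coincidence. The Langevin equation overestimates the friction and omits the inertia, and at the physical coupling these errors nearly cancel. The centres of the three intervals for $\ln R$ are described to about 0.01 by

$$\ln R=-0.04+0.008\,(T/{\rm GeV}-149).\tag{4.5}$$

The cut-off error must be subtracted where the data were taken. The fit (1.2) has slope variance $3.72\times10^{-5}$ and slope-intercept covariance $-5.54\times10^{-3}$ [7]. Their ratio places the weighted mean temperature of the data at 149 GeV.

A least-squares line is linear in the data, so correcting the data subtracts the corresponding line through $\delta(T)$. We approximate that line by the tangent at 149 GeV. With $g_3^2a=1/2$, equation (2.5) gives

$$\delta=0.36-0.041\,(T/{\rm GeV}-149).\tag{4.6}$$

Combining (1.2), (1.4), (4.5) and (4.6), we obtain

$$\boxed{\ \ln\frac\Gamma{T^4}=-25.66+0.907\left(\frac T{\rm GeV}-149\right)\pm0.4,\qquad135\lesssim T/{\rm GeV}\lesssim150.\ }\tag{4.7}$$

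The uncertainty is that of our two corrections. It combines the following estimates in quadrature:

- The intervals of Table 2 contribute 0.06 at 135 GeV and 0.20 at 149 GeV.
- The trial functions contribute 0.05.
- For loop corrections to $R$ we allow twice $g_3^2/(4\pi m_W)$, which is 0.17 and 0.24 at the same two temperatures.
- For the omitted cut-off effects we allow 40% of $\delta$, which is 0.37 and 0.14. These effects include $O(a^4)$ terms, loop corrections and the residual $O(a)$ error in the Higgs mass parameter.

The errors of the lattice data, of dimensional reduction and of the linear extrapolation in $T$ carry over from (1.2).

## 5 A sample Leptogenesis calculation

We take $H^2=\pi^2g_*T^4/(90M_{\rm Pl}^2)$, with $g_*=106.75$ and $M_{\rm Pl}=2.43\times10^{18}$ GeV. The condition $\gamma_B=H$ is then $\ln(\Gamma/T^4)\approx-38.49$. The rounded coefficients of (1.2) give 133.6 GeV, while (4.7) gives

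$$T_*=134.9\pm1.0\pm0.5\ {\rm GeV}.\tag{5.1}$$

The first error is the one quoted in [6]. The second is that of the shift, $1.3\pm0.5$ GeV. About 1.1 GeV of the shift comes from the cut-off correction and 0.2 GeV from the dynamics. At this temperature $\ln(\Gamma/\Gamma_{\rm lat})=-1.1\pm0.4$.

Now suppose that a lepton asymmetry is injected at a temperature $T_i$, with $B=0$ initially. Treating $B_{\rm eq}$ as constant afterwards, (1.3) gives

$$\frac{B_{\rm final}}{B_{\rm eq}}=1-e^{-\tau},\qquad\tau=\int_{t_i}^\infty\gamma_B\,dt\approx\left.\frac{\gamma_B/H}{T\,d\ln(\Gamma/T^4)/dT}\right|_{T_i}.$$

The last step is accurate to about 2%, because the rate falls steeply.

For $T_i=135$ GeV, the fit (1.2) converts 2.9% of the equilibrium value, and (4.7) converts 0.9%. Such a late source must be about three times stronger to produce the same baryon asymmetry. Sources that act well above freeze-out have $\tau\gg1$ and are essentially unaffected.

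## 6 Conclusion

We have bounded the dynamical factor of the broken-phase sphaleron rate without assuming overdamping or a local conductivity. The bounds (3.4) hold for every Debye mass and collision rate, and need only the frequency and three integrals of the undamped negative mode.

The Langevin rate has the wrong power of the coupling at fixed $v/T$. In the Standard Model at freeze-out, the bounds fix the leading-order dynamical factor to about $\pm6\%$ over the range of collision rates considered. The expansion in inverse logarithms gave no error estimate there.

We have also subtracted the cut-off error that dominates deep in the broken phase. Its sign agrees with the trend seen in [3]. Together the corrections give the rate (4.7), about a third of the previous value at freeze-out.

The cut-off correction is a leading-order one, and its remainder is our largest uncertainty. A simulation with an action that cancels (2.3) would test it directly. Our method needs a saddle point, so it does not improve the rate in the symmetric phase or very close to the cross-over.
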